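\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\UT}{{\cup\T}}
\newcommand{\dP}{\partial\PP}
\newcommand{\La}{\Lambda_N}
\newcommand{\dd}{\mathrm d}
\newcommand{\hloc}{H_{\mathrm{loc}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sod}{\mathrm{SO}(d)}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Breaking of Rotational Symmetry with Arbitrary Defects:\\ Optimal Surface Tension and Uniformity in the Volume}
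\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two parts. The first gives a two-sided rigidity estimate for bounded matrix fields, with a constant that is invariant under scaling.

The second applies it to Aumann's crystal models, which allow dislocations and unbounded defects. Aumann proved that rotational symmetry is broken in a box of size $N$ if the surface tension is at least of order $N^2$. We lower this to order $N$. More generally, order $N^{1-\alpha}$ suffices if a defect cluster $\gamma$ costs $|\gamma|(1+\diam\gamma)^\alpha$, so that for $\alpha=1$ the result is uniform in the volume. For every $\alpha<1$, the order $N^{1-\alpha}$ is optimal in this class of models.
\end{abstract}

\section{Introduction}

A crystal at positive temperature is never perfect. Its molecules vibrate, some are missing, and dislocations run through the lattice. Nevertheless one orientation persists over macroscopic distances, although the interaction prefers none. One would like to derive this from a Gibbs measure.

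In two dimensions, Richthammer \cite{R} showed under general assumptions that translational symmetry cannot be broken. Rotations behave differently. Merkl and Rolles \cite{MR} proved that they are broken in a model without defects. Heydenreich, Merkl and Rolles \cite{HMR} allowed isolated missing atoms, and Ga\'al \cite{Ga} treated hard disks and spheres near a lattice. Aumann \cite{A} admitted very general defects, but needed a surface tension growing like the square of the box size. Results with dislocations which are uniform in the volume are due to Bauerschmidt, Conache, Heydenreich, Merkl and Rolles \cite{BCHMR} and to Giuliani and Theil \cite{GT}. Both concern linearised elasticity in three dimensions.

We return to Aumann's geometrically nonlinear models. A random point set $\PP$ in a $d$-dimensional torus of size $N$ determines a family $\T$ of slightly deformed tiles. The points at which the tiles do not fit together as in a given tessellation form the surface $\dP$. The Gibbs measure at inverse temperature $\beta$ has the Hamiltonian
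\[ H=\sum_{\square\in\T}\hloc(\square)+\sigma S-m|\PP|, \]
where $S$ is at least a multiple of $|\dP|$. Let $V$ be the local deformation. Theorem~3.1 of \cite{A} states that, for $m\ge m_0$,
\begin{equation}\label{eq:order}
\lim_{\beta\to\infty}\,\limsup_{N\to\infty}\,\sup_{\sigma\ge\sigma_0(N,m)}
E\bigg[\min_{R\in\sod}\frac1{|\T|}\sum_{\square\in\T}\|V-R\|^2_{L^2(\square)}\bigg]=0
\end{equation}
with $\sigma_0\asymp N^2+m$. We prove the following.
\begin{itemize}
\item For the same models, \eqref{eq:order} holds with $\sigma_0=\kappa N+C(1+|m|)$ for every $\kappa>0$.
\item If each cluster $\gamma$ of surface points contributes at least a multiple of $|\gamma|(1+\diam\gamma)^\alpha$ to $S$, then $\kappa N$ can be replaced by $\kappa N^{1-\alpha}$. For $\alpha=1$ the threshold does not depend on $N$. (In the plane, clusters are required to have total Burgers vector zero.)
\item For each $\alpha<1$ there are models in this class for which \eqref{eq:order} fails whenever $\sigma_0=o(N^{1-\alpha})$.
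\end{itemize}
The positive results follow from an explicit bound at every length scale (Theorem~\ref{thm:main}). We do not need the crystal to be connected or the defects to have a minimum size. For $m>m_0$ we also remove the conditioning on the crystal being large, a question left open in \cite{A}.

To our knowledge, the case $\alpha=1$ is the first volume-independent result for a geometrically nonlinear particle model with dislocations and unbounded defects. It has a price: the cost of a cluster grows faster than its size. We do not obtain a volume-independent threshold for $S=|\dP|$ with a local Hamiltonian invariant under rigid motions. That problem remains open, and our examples show that its solution must use more than the general hypotheses.

As in \cite{HMR,A}, the analytic input is the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. Versions for fields whose curl is a measure were found by M\"uller, Scardia and Zeppieri \cite{MSZ} in the plane, and by Lauteri and Luckhaus \cite{LL} and Conti and Garroni \cite{CG} in higher dimensions. Combined with Aumann's energy bound, these would also give \eqref{eq:order} with a threshold of order $N$, though we have not seen this recorded. The total mass of the curl does not show how the defects are grouped, and this is what matters for $\alpha>0$. We therefore measure incompatibility by the distance to gradients, which can be bounded cluster by cluster.

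Section~\ref{sec:rig} contains the rigidity estimate. In Section~\ref{sec:sym} we define the models, state and prove the main result, and give concrete models which establish its optimality.

\section{A Rigidity Estimate}\label{sec:rig}

\subsection{Statement of the Estimate}

Let $d\ge2$, and let $\lambda$ denote Lebesgue measure. We read the rows of a matrix field as $1$-forms and take the exterior derivative $\dd$ in the sense of distributions. With $\Psi(t):=\min\{t,t^2\}$, put
\[ \mathbb F_M(V):=\inf_{u\in W^{1,1}(M,\R^d)}\int_M\Psi(|V-\nabla u|). \]

\begin{thm}\label{thm:rig}
Let $M\subset\R^d$ be a bounded connected Lipschitz domain and $K\ge1$. There is $C=C(M,K)$ such that every measurable $V:M\to\R^{d\times d}$ with $|V|\le K$ satisfies
\[ \frac1C\min_{R\in\sod}\|V-R\|^2_{L^2(M)}\le\|\dist(V,\sod)\|^2_{L^2(M)}+\mathbb F_M(V)\le2\min_{R\in\sod}\|V-R\|^2_{L^2(M)}. \]
The same constant works for all translates and dilates of $M$.
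\end{thm}

To bound $\mathbb F_M$ we need primitives of closed forms which are small in $L^1$.

\begin{lem}\label{lem:fill}
Let $\omega\in L^1_{\mathrm{loc}}(\R^d)$ be a closed $2$-form and $B$ a ball of radius $\ell$.
\begin{enumerate}
\item[(a)] There is a $1$-form $W$ with $\dd W=\omega$ in $B$ and $\|W\|_{L^1(B)}\le C(d)\,\ell\,\|\omega\|_{L^1(B)}$.
\item[(b)] Suppose that $\omega$ vanishes outside $B$ and, if $d=2$, that $\int\omega=0$. Then $W$ can be chosen to vanish outside $B$ and to satisfy $\dd W=\omega$ in all of $\R^d$.
\end{enumerate}
\end{lem}

\subsection{Proof of the Estimate}

Theorem~\ref{thm:rig} is a variant of the truncation argument of \cite{FJM,CDM}. We use two published results for bounded connected Lipschitz domains, with constants depending only on $M$.
\begin{itemize}
\item \cite[Theorem~3.1]{FJM}: for $w\in W^{1,2}(M,\R^d)$ there is $R\in\sod$ with $\|\nabla w-R\|_{L^2}\le C\|\dist(\nabla w,\sod)\|_{L^2}$.
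\item \cite[Theorem~3.2]{CDM}: for $u\in W^{1,1}(M,\R^d)$ and $t>0$ there is a measurable $A\subseteq M$ on which $u$ is $Ct$-Lipschitz, with $\lambda(M\setminus A)\le Ct^{-1}\int_{\{|\nabla u|>t\}}|\nabla u|$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
The right inequality follows by choosing $u(x)=Rx$. For the left one, fix $u$, take $t=2K$, and extend $u|_A$ to a $CK$-Lipschitz map $w$. Where $|\nabla u|>2K$ we have $|V-\nabla u|\ge|\nabla u|/2\ge1$. Hence
\[ \lambda(M\setminus A)\le C\int_M\Psi(|V-\nabla u|). \]
The field $V-\nabla w$ is bounded by a constant, and it equals $V-\nabla u$ almost everywhere on $A$. Therefore $\|V-\nabla w\|_{L^2}^2\le C\int_M\Psi(|V-\nabla u|)$. Apply the first quoted result to $w$, use the triangle inequality, and take the infimum over $u$. Under a dilation, all terms of the estimate scale like the volume.
\end{proof}

Part (a) of the lemma uses the averaged homotopy of Iwaniec and Lutoborski \cite{IL}, as does \cite{LL}. Part (b) is the classical cone construction for currents \cite{FF}.

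\begin{proof}[Proof of Lemma~\ref{lem:fill}]
For $y\in\R^d$ and $t>0$ set
\[ \omega_{y,t}(x):=t^2\omega(y+t(x-y)),\qquad\zeta_{y,t}(x):=t\,\iota_{x-y}\,\omega(y+t(x-y)), \]
where $\iota$ is the interior product. Cartan's formula gives
\begin{equation}\label{eq:cartan}
\omega_{y,t_2}-\omega_{y,t_1}=\dd\int_{t_1}^{t_2}\zeta_{y,t}\,dt
\end{equation}
for smooth closed $\omega$, and by mollification in general.

(a) For $0<t<1$ we have $\lambda(B)^{-1}\int_B\int_B|\omega(y+t(x-y))|\,dx\,dy\le2^d\|\omega\|_{L^1(B)}$. To see this, integrate first over $x$ if $t\ge\frac12$ and first over $y$ otherwise. Thus $W:=\lambda(B)^{-1}\int_B\int_0^1\zeta_{y,t}\,dt\,dy$ satisfies the bound. Averaging \eqref{eq:cartan} over $y$, with $t_2=1$ and $t_1\to0$, gives $\dd W=\omega$.

(b) Let $y$ be the centre of $B$. For $t\ge1$ the form $\zeta_{y,t}$ vanishes where $|x-y|>\ell/t$, so $\|\zeta_{y,t}\|_{L^1}\le C\ell t^{-d}\|\omega\|_{L^1}$. Put $W:=-\int_1^\infty\zeta_{y,t}\,dt$. As $t\to\infty$, the form $\omega_{y,t}$ tends to zero in $L^1$ if $d\ge3$, and to $(\int\omega)\delta_y=0$ in distributions if $d=2$. Now \eqref{eq:cartan} gives $\dd W=\omega$.
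\end{proof}

\section{Breaking of Rotational Symmetry}\label{sec:sym}

The mechanism is as follows. A defect cluster $\gamma$ creates a curl of mass at most $C|\gamma|$. By Lemma~\ref{lem:fill}, an observer in a ball of radius $\ell$ can remove this curl by a correction of size $C|\gamma|\min\{\ell,1+\diam\gamma\}$ in $L^1$. The surface energy has to pay for these corrections, and the elastic energy pays for the rest.

\subsection{Definition of the Model}

All rules and functions below are assumed measurable, and $N$ is large enough that tiles and their neighbours embed in the torus.

\subsubsection{The Tessellation}

Let $\M$ be a locally finite face-to-face tessellation of $\R^d$ by compact convex polytopes, invariant under a lattice $\LL$. Fix an $\LL$-invariant triangulation of $\M$ without additional vertices. The \emph{type} of a polytope or vertex is its class modulo $\LL$. Let $\boxtimes^i$, $i\in I$, represent the polytope types, let $\nu$ be the number of vertex types, and put $\lambda_i:=\lambda(\boxtimes^i)$ and $\bar\lambda:=\sum_i\lambda_i$.

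A \emph{tile of type $i$} is given by a map $u_\square$ on $\boxtimes^i$ which is affine on each simplex. We write $\square$ for its image and call the images of the vertices its \emph{corners}. We require
\[ \delta(\square):=\min_g\max_s|u_\square(s)-g(s)|\le\varepsilon\qquad\text{and}\qquad\lambda(\square)\ge\lambda_i, \]
where $g$ runs over orientation-preserving rigid motions and $s$ over the vertices of $\boxtimes^i$. We call $\delta(\square)$ the \emph{distortion}. The parameter $\varepsilon>0$ is so small that $\nabla u_\square$ stays within $\frac12$ of one rotation. The inverses $v_\square:=u_\square^{-1}$ are then uniformly bi-Lipschitz. Let $D\ge1$ bound the diameter of all tiles.

\subsubsection{The Crystal}

Let $\La:=\R^d/N\LL$, and let $\mu$ be the law of the Poisson process $\PP$ of unit intensity on $\La$. A \emph{tiling} on $\PP$ is a family of tiles with corners in $\PP$ and disjoint interiors. Its union is denoted by $\UT$ if the tiling is $\T$.

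A point $x\in\PP$ is \emph{regular} if the tiles with corner $x$ fit together as in $\M$. Precisely, their union must admit a homeomorphism $v$ onto the union of all polytopes at the vertex $v(x)$ of $\M$, such that $v=v_\square+z_\square$ with $z_\square\in\LL$ on each of these tiles. The type of $x$ is that of $v(x)$. All other points of $\PP$ are \emph{surface points} and form the set $\dP$.

The \emph{crystal} $\T=\T(\PP)$ is a tiling selected by some rule. We only ask that the rule recognises perfect crystals.
\begin{enumerate}
\item[(A1)] There are $r_0,C>0$ with the following property. Let $u:\R^d\to\R^d$ be affine on each simplex, with $|\nabla u-\Id|\le r\le r_0$ and $\det\nabla u\ge1$. Suppose that $u(x+N'z)=u(x)+Nz$ for some integer $N'$ and all $z\in\LL$. If $\PP\subset\La$ is the image under $u$ of the vertex set of $\M$, then $\T(\PP)$ has no surface points and its tiles have distortion at most $Cr$.
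\end{enumerate}
The configuration space is $\Omega:=\{|\T|\ge c_0N^d\}$ with $0\le c_0<|I|$. The value $c_0=0$ means that there is no conditioning.

\subsubsection{The Local Deformation and the Defect Clusters}

Put $V:=\nabla v_\square$ on each $\square\in\T$ and $V:=\Id$ outside $\UT$. For $\gamma\subseteq\dP$ define the cut-off function
\[ \chi_\gamma:=\min\{1,(3-\dist(\cdot,\gamma)/D)_+\}. \]
A \emph{clustering} is a partition of $\dP$ into sets $\gamma$ at mutual distances greater than $6D$. If $d=2$, we also require that the total Burgers vector
\[ b(\gamma):=\int_{\UT}\dd\chi_\gamma\wedge V \]
of each set vanishes. Up to sign, this is an average of the circulations of $V$ around $\gamma$. The partition with a single part is always a clustering, by Lemma~\ref{lem:closed} below. For $0\le\alpha\le1$ let
\[ S_\alpha:=\min_{\text{clusterings}}\ \sum_\gamma|\gamma|\,(1+\diam\gamma)^\alpha. \]
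Then $S_0=|\dP|$ and $S_\alpha\le CN^\alpha|\dP|$. For $d\ge3$ the minimum is attained by the connected components of $\dP$, where points at distance at most $6D$ are joined.

\subsubsection{The Hamiltonian}

We are given a local Hamiltonian $\hloc$ on tiles and a function $S:\Omega\to[0,\infty]$ with these properties.
\begin{enumerate}
\item[(A2)] There are $c_1>0$, real numbers $c_2$ and $h_i$, and a nondecreasing function $\psi$ with $\psi(0+)=0$, such that every tile of type $i$ satisfies
\[ c_1\|\dist(\nabla v_\square,\sod)\|_{L^2(\square)}^2+c_2(\lambda(\square)-\lambda_i)\le\hloc(\square)-h_i\le\psi(\delta(\square)). \]
\item[(A3)] There are $c_3,\tau>0$ and $\alpha\in[0,1]$ such that $S\ge c_3|\dP|$ and $S\ge\tau S_\alpha$. Moreover, $S=0$ if $\dP=\emptyset$.
\end{enumerate}
With $H:=\sum_{\square\in\T}\hloc(\square)+\sigma S-m|\PP|$, let $P=P_{\beta,\sigma,m,N}$ be the probability measure on $\Omega$ with density proportional to $e^{-\beta H}$ with respect to $\mu$. Its expectation is $E$. We set
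\[ h:=\sum_ih_i,\qquad c_2^-:=\max\{-c_2,0\},\qquad m_0:=(h+c_2^-\bar\lambda)/\nu. \]

\begin{rem}
The models of \cite{A} are the case $\alpha=0$ with a particular rule: $\T$ is a largest connected, locally $\M$-like family obeying two separation conditions. For such a family the regular points are the corners in the interior of $\UT$, so the two definitions of $\dP$ agree. The tiles in \cite{A} are convex hulls, which are tiles in our sense whenever the piecewise affine maps used there exist.

We have made explicit some conventions on which the proofs in \cite{A} rely. Types are translation classes, so that $V$ is locally a gradient, and $\varepsilon$ is small. Assumption (A1), the upper bound in (A2) and $c_0<|I|$ are used there to bound the partition sum \cite[Lemma~3.11]{A}. The upper bound in (A2) holds if $\hloc$ is continuous and invariant under rigid motions, with $h_i=\hloc(\boxtimes^i)$.
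\end{rem}

\subsection{The Main Result}

From now on $C$ and $c$ denote positive constants which may depend on the model, but not on $\alpha,\tau,\psi,m,\sigma,\beta,N$ or $\ell$. Let $\ell_N$ be $N$ times the diameter of a fundamental parallelepiped of $\LL$. Extending $V$ periodically to $\R^d$, we define the order parameters
\begin{align*}
\OO&:=\min_{R\in\sod}\frac1{|\T|}\sum_{\square\in\T}\|V-R\|_{L^2(\square)}^2,\\
\OO_\ell&:=\frac1{\lambda(\La)}\int_{\La}\ \min_{R\in\sod}\frac{\|V-R\|^2_{L^2(B_\ell(x))}}{\lambda(B_\ell)}\,dx,
\end{align*}
with $\OO:=0$ if $\T=\emptyset$. The first is the one in \eqref{eq:order}. The second measures order at scale $\ell$.

\begin{thm}\label{thm:main}
Assume (A1)--(A3). There is a constant $C$ such that, with
\[ \sigma_1(m):=C(1+|m|),\qquad\eta:=\psi(C/\beta)+\frac{|m|+\log\beta}\beta,\qquad A_\ell:=C\Big(1+\frac{\ell^{1-\alpha}}{\tau\sigma}\Big), \]
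the following holds for all $m\ge m_0$, $\sigma\ge\sigma_1(m)$, $N\ge\beta\ge C$, $1\le\ell\le\ell_N$ and $t\ge0$:
\[ E[\OO_\ell]\le A_\ell\,\eta\qquad\text{and}\qquad P\big(\OO_\ell>A_\ell(\eta+t)\big)\le e^{-\beta tN^d}. \]
\end{thm}

\begin{cor}\label{cor:main}
Assume (A1)--(A3), and let $\kappa>0$.
\begin{enumerate}
\item[(a)] If $c_0>0$ and $m\ge m_0$, then \eqref{eq:order} holds with
\[ \sigma_0(N,m)=\kappa N^{1-\alpha}+\sigma_1(m). \]
\item[(b)] The same is true if $c_0=0$ and $m>m_0$. In this case, for each $q<|I|$ there is $c'=c'(q,m)>0$ such that $P(|\T|<qN^d)\le e^{-c'\beta N^d}$ for all large $\beta$, all $N\ge\beta$ and all $\sigma\ge\sigma_1(m)$.
\item[(c)] In the range of Theorem~\ref{thm:main}, every $z\in\La$ satisfies
\[ E\bigg[\frac1{\lambda(\La)}\int_{\La}|V(x+z)-V(x)|^2\,dx\bigg]\le C\Big(1+\frac{(1+|z|)^{1-\alpha}}{\tau\sigma}\Big)\eta. \]
\end{enumerate}
\end{cor}

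For $\alpha=1$, part (c) is long-range order, uniformly in $N$ and $z$, at a fixed surface tension. It applies to $S=|\dP|+\tau S_1$ for arbitrarily small $\tau>0$, once $\beta$ is large. For $S=|\dP|$, fixed $\sigma$ and Lipschitz $\hloc$, it still gives order at distances $|z|\ll\sigma\beta/\log\beta$, uniformly in the volume.

The power of $N$ in part (a) cannot be improved, not even by a factor tending to zero slowly.

\begin{thm}\label{thm:sharp}
Let $0\le\alpha<1$. There are models satisfying (A1)--(A3) with $c_0>0$, and a number $\theta>0$, such that
\begin{equation}\label{eq:disorder}
\lim_{N\to\infty}P_{\beta,\sigma_N,m,N}(\OO\ge\theta)=1
\end{equation}
for all large $\beta$ (depending on $m$) and all sequences $\sigma_N\ge\sigma_1(m)$ with $\sigma_N=o(N^{1-\alpha})$. More precisely:
\begin{enumerate}
\item[(a)] In every dimension there is a model with $S=S_\alpha$ for which this holds for all $m\ge m_0$.
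\item[(b)] It holds at $m=m_0$ for a triangular lattice model of \cite[Section~3.4.1]{A} with a modified $S$, where neither $\hloc$ nor $S$ singles out a direction.
\end{enumerate}
\end{thm}

In (a), the local Hamiltonian depends on the position and orientation of the tile. In (b), the function $S$ is not local. For $\alpha=0$, the model in (b) belongs to the class of \cite{A}, and $m_0$ is also the value defined there.

\subsection{Proof of the Main Result}

We first bound $\OO_\ell$ by the elastic energy and $S_\alpha$. Then we count tiles and points to bound the Hamiltonian from below. These two steps are deterministic. A lower bound for the partition sum completes the proof. The last two steps follow the scheme of \cite{HMR,A}.

\subsubsection{Removing the Defects}

Let $G:=\{x\in\La:\dist(x,\dP)>D\}$ and $\EE:=\|\dist(V,\sod)\|^2_{L^2(\UT)}$.

\begin{lem}\label{lem:closed}
The function $\one_\UT$ is locally constant on $G$, and the forms $V$ and $\one_\UT V$ are closed on $G$. If $d=2$, then $b(\dP)=0$.
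\end{lem}

\begin{proof}
Let $y\in G\cap\square$ with $\square\in\T$. All corners of $\square$ are regular. Let $F$ be the smallest face of the standard polytope which contains $v_\square(y)$, and let $s$ be a vertex of $F$. Consider the homeomorphism $v$ belonging to the regular point $u_\square(s)$. Every polytope of $\M$ containing $v(y)$ contains the face $F+z_\square$, and hence the vertex $s+z_\square$. So $v(y)$ is an interior point of the image of $v$. By invariance of domain, $v$ is defined on a neighbourhood of $y$. There it is continuous and piecewise affine with $\nabla v=V$.

Since $\UT$ is closed and $V$ is constant on its complement, the first assertion follows. For the second, note that $1-\chi_{\dP}$ is Lipschitz with support in $G$. Hence $b(\dP)=-\int\dd\big((1-\chi_{\dP})\one_\UT V\big)=0$.
\end{proof}

\begin{lem}\label{lem:det}
For $1\le\ell\le\ell_N$ we have $N^d\OO_\ell\le C\big(\EE+\ell^{1-\alpha}S_\alpha\big)$.
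\end{lem}

\begin{proof}
Take a clustering attaining $S_\alpha$ and put $\chi:=\sum_\gamma\chi_\gamma$. The summands have disjoint supports, and $1-\chi$ is supported in $G$. By Lemma~\ref{lem:closed},
\[ \dd\big((1-\chi)V\big)=\sum_\gamma\omega_\gamma,\qquad\omega_\gamma:=-\dd\chi_\gamma\wedge V. \]
The forms $\omega_\gamma$ have disjoint compact supports in $G$ and their sum is exact, so each is closed. Since $V$ is bounded and $\chi_\gamma$ is supported within distance $3D$ of $\gamma$,
\[ \|\chi_\gamma\|_{L^1}+\|\omega_\gamma\|_{L^1}\le C|\gamma|. \]

Choose $c$ such that balls of radius $2c\ell_N$ embed in $\La$. Call $\gamma$ \emph{small} if $r_\gamma:=\diam\gamma+3D\le c\ell$, and \emph{large} otherwise. For a small cluster, $\omega_\gamma$ is supported in an embedded ball of radius $r_\gamma$. If $d=2$, then $\int\omega_\gamma=0$. Indeed, the integral over $\UT$ is $-b(\gamma)=0$. The integral over the complement vanishes because, by Lemma~\ref{lem:closed}, the integrand is the exterior derivative of the compactly supported form $(1-\one_\UT)\,x\,\dd\chi_\gamma$, with $x$ the coordinate in the ball. Thus Lemma~\ref{lem:fill}(b) provides $W_\gamma$ on $\La$ with $\dd W_\gamma=\omega_\gamma$ and
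\begin{equation}\label{eq:small}
\|W_\gamma\|_{L^1}\le Cr_\gamma|\gamma|\le C\ell^{1-\alpha}|\gamma|(1+\diam\gamma)^\alpha.
\end{equation}
A large cluster has $\ell\le C(1+\diam\gamma)$, so
\begin{equation}\label{eq:large}
\ell\,\|\omega_\gamma\|_{L^1}\le C\ell^{1-\alpha}|\gamma|(1+\diam\gamma)^\alpha.
\end{equation}

Put $U:=(1-\chi)V-\sum_{\text{small}}W_\gamma$, so that $\dd U=\sum_{\text{large}}\omega_\gamma$. Extend all fields periodically, and let $B=B_\ell(x)\subset\R^d$. Lemma~\ref{lem:fill}(a) gives $W$ on $B$ with $\dd W=\dd U$ and $\|W\|_{L^1(B)}\le C\ell\|\dd U\|_{L^1(B)}$. The closed form $U-W$ is the gradient of a map in $W^{1,1}(B,\R^d)$. Theorem~\ref{thm:rig} and $\Psi(t)\le t$ therefore give
\[ \min_R\|V-R\|^2_{L^2(B)}\le C\int_Bf,\qquad f:=\dist(V,\sod)^2+\chi+\sum_{\text{small}}|W_\gamma|+\ell\sum_{\text{large}}|\omega_\gamma|. \]
The periodic function $f$ does not depend on $x$. Dividing by $\lambda(B)$ and integrating over $x$ yields $\lambda(\La)\OO_\ell\le C\int_{\La}f$. Now use \eqref{eq:small}, \eqref{eq:large}, and $V=\Id$ outside $\UT$.
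\end{proof}

\subsubsection{Counting Tiles and Points}

Let $n_i$ be the number of tiles of type $i$. Define
\[ n:=\bar\lambda^{-1}\sum_in_i\lambda_i,\qquad\Delta:=\bar\lambda(N^d-n). \]
Since the tiles have disjoint interiors and are enlarged,
\begin{equation}\label{eq:vol}
0\le\lambda(\UT)-\sum_in_i\lambda_i\le\Delta.
\end{equation}
The next lemma is a form of the double counting in \cite[Lemmas~3.4 and~3.5]{A}.

\begin{lem}\label{lem:count}
We have $|n_i-n|\le C|\dP|$ for all $i$, and $\big||\PP|-\nu n\big|\le C|\dP|$.
\end{lem}

\begin{proof}
Let $p_j$ be the number of regular points of type $j$. Suppose that $\boxtimes^i$ has a vertex $s$ of type $j$, and consider the map $\square\mapsto u_\square(s)$ from the tiles of type $i$ to $\PP$. A regular point has exactly one preimage if its type is $j$, and none otherwise. A surface point has at most $C$ preimages, because tiles have bounded diameter, volume bounded below and disjoint interiors. Hence $0\le n_i-p_j\le C|\dP|$.

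The incidence graph of polytope types and vertex types is finite and connected. So any two of the numbers $n_i,p_j$ differ by at most $C|\dP|$. Finally, $n$ is a convex combination of the $n_i$, and $|\PP|=\sum_jp_j+|\dP|$.
\end{proof}

\subsubsection{An Estimate for the Hamiltonian}

Let $X:=H-N^d(h-m\nu)$ be the energy in excess of that of the undeformed tessellation.

\begin{lem}\label{lem:H}
If the constant in $\sigma_1$ is large enough, then for $m\ge m_0$ and $\sigma\ge\sigma_1(m)$
\[ X\ge c_1\EE+\frac\nu{\bar\lambda}(m-m_0)\Delta+\frac\sigma2S\ge0. \]
\end{lem}

\begin{proof}
By (A2) and \eqref{eq:vol}, $\sum_\square\hloc(\square)\ge c_1\EE-c_2^-\Delta+\sum_in_ih_i$. By Lemma~\ref{lem:count},
\[ \sum_in_ih_i-m|\PP|\ge(N^d-\Delta/\bar\lambda)(h-m\nu)-C(1+|m|)|\dP|. \]
Add the two bounds. The coefficient of $\Delta$ is $(m\nu-h)/\bar\lambda-c_2^-=\nu(m-m_0)/\bar\lambda$. By (A3), the error term is at most $\sigma S/2$ once $\sigma\ge2C(1+|m|)/c_3$.
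\end{proof}

\subsubsection{The Partition Sum}

Put $Z:=\int_\Omega e^{-\beta X}d\mu$. Lemma~\ref{lem:H} shows that $Z\le1$.

Let $Y\subset\La$ be a finite set whose points are more than $2r$ apart. We call $\PP$ an \emph{$r$-blurring} of $Y$ if it has exactly one point in each ball $B_r(y)$, $y\in Y$, and no others. This event has $\mu$-probability
\begin{equation}\label{eq:blur}
e^{-\bar\lambda N^d}\lambda(B_r)^{|Y|}.
\end{equation}
Fix $a>0$ such that every map which is affine on each simplex and has length at most $1$ at the vertices has gradient of operator norm at most $a$.

\begin{lem}\label{lem:Z}
For $N\ge\beta\ge C$ we have $Z\ge e^{-C\beta\eta N^d}$.
\end{lem}

\begin{proof}
Let $r:=1/\beta$, $N':=\lfloor N/(1+ar)\rfloor$ and $t:=N/N'$. Since $N\ge1/r$, we have $1+ar\le t\le1+Cr$. Let $Y\subset\La$ be the vertex set of $\M$ dilated by $t$. It has $\nu N'^d$ points.

An $r$-blurring of $Y$ is the image of the vertex set under a piecewise affine map $u$ whose gradient is within $ar$ of $t\,\Id$. Thus $\det\nabla u\ge1$, and (A1) applies. So $\dP=\emptyset$, $S=0$, and all distortions are at most $Cr$. Lemma~\ref{lem:count} gives $n_i=N'^d$ for all $i$. In particular $|\T|\ge c_0N^d$ for large $\beta$, because $c_0<|I|$. By (A2),
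\[ X\le|I|N^d\psi(Cr)+(N^d-N'^d)|h-m\nu|\le C\eta N^d. \]
By \eqref{eq:blur}, these configurations have probability at least $e^{-CN^d\log\beta}$.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu$ is a probability measure, $E[e^{\beta X}]\le1/Z\le e^{C\beta\eta N^d}$. The inequalities of Jensen and Markov give
\begin{equation}\label{eq:X}
E[X]\le C\eta N^d,\qquad P\big(X>(C\eta+t)N^d\big)\le e^{-\beta tN^d}.
\end{equation}
By Lemma~\ref{lem:H} and (A3), $\EE\le X/c_1$ and $S_\alpha\le2X/(\tau\sigma)$. So Lemma~\ref{lem:det} yields
\[ \OO_\ell\le C\Big(1+\frac{\ell^{1-\alpha}}{\tau\sigma}\Big)\frac X{N^d}, \]
and both claims follow from \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every ball of radius $\ell_N$ contains a fundamental domain of $N\LL$. Hence $|\T|\,\OO\le CN^d\OO_{\ell_N}$. For $\sigma\ge\sigma_0$ we have $A_{\ell_N}\le C(1+1/(\tau\kappa))$, and $\eta\to0$ as $\beta\to\infty$. This proves (a).

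For $m>m_0$, Lemmas~\ref{lem:count} and~\ref{lem:H} give
\[ |I|N^d-|\T|\le C(\Delta+|\dP|)\le C(m)X. \]
The bound in (b) now follows from \eqref{eq:X}. Since $\OO$ is bounded, we have $\OO\le C\OO_{\ell_N}+C\one_{\{|\T|<N^d/2\}}$, which gives \eqref{eq:order}.

For (c), take $\ell=\max\{1,2|z|\}\le\ell_N$. For each $x$ and $R$,
\[ \int_{B_{\ell/2}(x)}|V(y+z)-V(y)|^2\,dy\le4\|V-R\|^2_{L^2(B_\ell(x))}. \]
Minimise over $R$, integrate over $x$, and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Concrete Models and Optimality}

We describe two families of models to which Theorem~\ref{thm:main} applies. A modification of each proves one half of Theorem~\ref{thm:sharp}. In both cases we use that nearly undistorted tiles are rare under $\mu$.

\begin{lem}\label{lem:poisson}
For $q>0$ there are $c_q,C_q>0$ such that, for $\delta\le1/C_q$,
\[ \mu\big(\T\text{ has at least }qN^d\text{ tiles of distortion at most }\delta\big)\le(C_q\delta)^{c_qN^d}. \]
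\end{lem}

\begin{proof}
A tile shares corners with a bounded number of others. On the event we can therefore pick $j=\lceil c_qN^d\rceil$ of these tiles without common corners. They supply $j$ disjoint pairs of points, each at a distance within $2\delta$ of an edge length of $\M$. For the Poisson process, the expected number of such collections of pairs is at most $(CN^d\delta)^j/j!\le(eC\delta/c_q)^j$.
\end{proof}

\subsubsection{A Simplicial Lattice in $d$ Dimensions}

Cut each unit cube of $\Z^d$ into $d!$ simplices according to the order of the coordinates. Let $\varepsilon$ be small. Select a tiling with the fewest surface points and, among those, one with the smallest maximal distortion. This rule satisfies (A1). The local Hamiltonian
\[ \hloc^0(\square):=\|\dist(\nabla v_\square,\sod)\|^2_{L^2(\square)} \]
is invariant under rigid motions and satisfies (A2) with $h_i=c_2=0$, so $m_0=0$. With $S=|\dP|+\tau S_1$, Corollary~\ref{cor:main} gives long-range order uniformly in the volume, with $\eta=O((m+\log\beta)/\beta)$.

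\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $S=S_\alpha$ and $c_0=\frac34d!$. Let $\Gamma:=\sod\cap\Z^{d\times d}$, let $Q_+:=\Id$, and fix $Q_-\in\sod\setminus\Gamma$. Let $3\theta_0>0$ be the distance between the cosets $\Gamma Q_+^{-1}$ and $\Gamma Q_-^{-1}$. Split the torus into the halves $\Lambda^+=\{0\le x_1<N/2\}$ and $\Lambda^-=\{N/2\le x_1<N\}$. A tile with barycentre in $\Lambda^\pm$ is \emph{aligned} if $\dist(\nabla v_\square,\Gamma Q_\pm^{-1})\le\theta_0$. For a number $k\ge1$ to be chosen, put
\[ \hloc(\square):=\hloc^0(\square)+\one_{\{\square\text{ not aligned}\}}\,\delta(\square)^{1/(2k)}. \]
Assumption (A2) still holds, and $m_0=0$.

\emph{Lower bound for $Z$.} Let $r:=1/\beta$. Regard $\Lambda^\pm$ as boxes in $\R^d$. Let $Y$ consist of the points of $(1+ar)Q_\pm\Z^d$ which lie in $\Lambda^\pm$ at distance at least $2D$ from the boundary of the box. Then $(1-Cr)N^d-CN^{d-1}\le|Y|\le2N^d$.

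Let $\PP$ be an $r$-blurring of $Y$. The simplices of the two lattices give a tiling with at most $CN^{d-1}$ surface points, and the selected tiling has no more. By Lemma~\ref{lem:count}, $\PP\in\Omega$ for large $\beta$ and $N$. Every tile on $\PP$ lies in one of the boxes, so $\nabla u_\square=Q_\pm J+O(r)$ with a bounded integer matrix $J$. As $\varepsilon$ is small, $J$ is close to $\sod$, which forces $J\in\Gamma$. Thus all tiles are aligned and have distortion at most $Cr$. It follows that
\[ X\le C(1+m)(rN^d+N^{d-1})+C\sigma_NN^{d-1+\alpha}, \]
where the last term is $o(N^d)$. With \eqref{eq:blur} we obtain $Z\ge\beta^{-C_*N^d}$ for large $\beta$ with $\log\beta\ge1+m$ and large $N$. The constant $C_*$ does not depend on $k$ or $m$.

\emph{Weight of the ordered configurations.} Each tile has volume at least $1/d!$. So each half contains the barycentres of at most $d!N^d/2+O(N^{d-1})$ tiles. By the choice of $c_0$, it contains at least $\frac25N^d$ of them.

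Suppose that $\OO<\theta:=\theta_0^2/(40\,d!^2)$, with minimiser $R$. For one of the two signs, $\dist(R,\Gamma Q_\pm^{-1})\ge\frac32\theta_0$. Each aligned tile in that half contributes at least $\theta_0^2/(4\,d!)$ to $|\T|\,\OO\le d!N^d\theta$, so there are at most $N^d/10$ of them. Hence at least $N^d/4$ tiles are not aligned.

Either $N^d/8$ of these have distortion at most $\beta^{-k}$, or $N^d/8$ of them have larger distortion. In the second case, Lemma~\ref{lem:H} for the model with $\hloc^0$ shows that $X\ge\beta^{-1/2}N^d/8$. Since $X\ge0$ always, Lemma~\ref{lem:poisson} gives
\[ \int_{\Omega\cap\{\OO<\theta\}}e^{-\beta X}d\mu\le(C\beta^{-k})^{cN^d}+e^{-\beta^{1/2}N^d/8}, \]
with $c,C$ independent of $k$. Choose $k$ with $ck\ge2C_*$. For large $\beta$, the right side divided by $Z$ tends to zero as $N\to\infty$.
\end{proof}

\subsubsection{The Triangular Lattice}

Identify $\R^2$ with $\mathbb C$ and take the lattice $\Z+e^{i\pi/3}\Z$. Use the selection rule of \cite{A}, with $\varepsilon$ and the separation parameter $\rho$ small, and let
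\[ \hloc(\square):=\frac12\sum_{e\text{ edge of }\square}(|e|-1)^2. \]
This is the model of \cite[Section~3.4.1]{A} with potential $(t-1)^2$ and lattice constant $1$. For small $\varepsilon$, the three quantities $\hloc(\square)$, $\dist(\nabla v_\square,\mathrm{SO}(2))^2$ and $\delta(\square)^2$ are comparable, since the edge lengths determine a triangle smoothly up to congruence. So (A2) holds with $h_i=c_2=0$, and $m_0=0$.

We need one property of the rule. Suppose that $\PP=u(Y_0)$ for a set $Y_0$ of lattice points, where $u$ is piecewise affine with $|\nabla u-\Id|\le\frac1{10}$ on a convex set containing $Y_0$. Suppose also that the lattice triangles with corners in $Y_0$ have connected union and are mapped to tiles. Non-neighbouring points then have distance at least $\frac9{10}\sqrt3>1+2\varepsilon$, so no other triangles can be tiles. These triangles are locally $\M$-like and satisfy the separation conditions of \cite{A} for small $\rho$. Hence they form $\T$. The same argument on the torus proves (A1). Thus, for $S=|\dP|$, Corollary~\ref{cor:main} improves the threshold for this model from order $N^2$ to order $N$.

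\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $m=0$, so that $X=H\ge0$. For constants $\theta>0$ and $0<\xi\le\frac1{20}$ to be chosen, put $c_0:=\xi^2$ and
\[ S:=\begin{cases}S_\alpha&\text{if }\OO\ge\theta,\\N^3S_\alpha&\text{if }\OO<\theta.\end{cases} \]
Then (A3) holds.

\emph{Lower bound for $Z$.} Let $L:=\lfloor\xi N\rfloor$. Consider two rhombi joined by a thin strip,
\[ Y_0:=\{j+le^{i\pi/3}:0\le j\le5L,\ 0\le l\le L,\text{ and }l\le1\text{ if }L<j<4L\}. \]
For large $L$ this set has at most $3L^2$ points and spans between $4L^2$ and $5L^2$ triangles. We bend the strip by the map
\[ f(x+iy):=\int_0^xe^{i\vartheta(t)}dt+iy\,e^{i\vartheta(x)},\qquad\vartheta(x):=\tfrac1{100}\min\{1,(x/L-2)_+\}. \]
Here $\partial_xf=(1-y\vartheta')e^{i\vartheta}$ and $\partial_yf=ie^{i\vartheta}$, so $\nabla f$ is within $\frac1{50}$ of $\Id$ for $0\le y\le L$. The map $f$ is the identity on the first rhombus and a rigid motion with angle $\frac1{100}$ on the second. On each triangle of the strip it is within $O(1/L)$ of a rigid motion.

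Let $r:=1/\beta$, and let $\PP$ be an $r$-blurring of $(1+2ar)f(Y_0)$. This set embeds in the torus without coming close to its periodic copies. For large $\beta$ and then large $N$, the images of all triangles are enlarged and have distortion at most $Cr$. The property of the rule noted above shows that they form $\T$. Thus $\PP\in\Omega$ and $|\dP|\le CN$.

However the corners of the tiles are labelled, $V$ is within $O(r)$ of a rotation by an angle in $\frac\pi3\Z$ on the first rhombus, and in $\frac\pi3\Z-\frac1{100}$ on the second. Each rhombus has $2L^2$ tiles. Hence $\OO\ge\theta$ for an absolute constant $\theta>0$, which we now fix. Consequently
\[ H\le Cr^2N^2+C\sigma_NN^{1+\alpha}=Cr^2N^2+o(N^2). \]
By \eqref{eq:blur}, $Z\ge\beta^{-7\xi^2N^2}$ for large $\beta$ (depending on $\xi$) and large $N$.

\emph{Weight of the ordered configurations.} If $\OO<\theta$ and $\dP\ne\emptyset$, then $H\ge\sigma_NN^3$. If $\dP=\emptyset$, then $\UT$ is the whole torus by Lemma~\ref{lem:closed}, so $|\T|\ge N^2$. In that case either $N^2/2$ tiles have distortion at most $\beta^{-1/4}$, or $H\ge c\beta^{-1/2}N^2$. Lemma~\ref{lem:poisson} gives, for large $\beta$ and $N$,
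\[ \int_{\Omega\cap\{\OO<\theta\}}e^{-\beta H}d\mu\le e^{-\beta\sigma_NN^3}+(C\beta^{-1/4})^{cN^2}+e^{-c\beta^{1/2}N^2}\le\beta^{-c_*N^2}, \]
where $c_*>0$ does not depend on $\xi$. Choosing $7\xi^2<c_*$ proves \eqref{eq:disorder}.
\end{proof}

\end{document}
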